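# Exponentially long uniform motion of the Holstein polaron in a constant electric field and its coexistence with Bloch oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charge in a discrete Holstein chain with friction and a constant electric field is studied analytically. It is proved that a polaron of large radius in a weak field keeps its shape and moves at a constant velocity. If the initial state lies within a distance $\delta$ of the moving profile, this motion lasts at least for a time proportional to $\delta^{-2}$. For an open set of initial states, both its duration and the distance travelled are exponentially large. It is also proved that, for the same chain and field, a sufficiently stretched initial state performs Bloch oscillations of full amplitude for any prescribed number of periods.

## 1. Introduction

The Holstein chain [1] is a standard model of charge transfer in DNA and other molecular wires [2]. In a rigid chain a constant field produces only Bloch oscillations. In a deformable chain the charge can form a polaron and pass the work of the field to the sites, so that steady transport becomes possible.

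A relation between velocity and field was derived in the continuum approximation, with the polaron shape held fixed, in [3]. It was compared with simulations in [4], and uniform motion over hundreds of thousands of sites was simulated in [5]. Korshunova and Lakhno [6] then found numerically that stretching the initial charge distribution, with all parameters unchanged, replaces uniform motion by oscillations (see also [7]). Their later computations show that a moving polaron is accompanied by low-density components performing Bloch oscillations [8]. They also show that uniform motion has a finite duration, which decreases as the initial state is widened [9].

The closest rigorous results known to us concern systems with neither field nor friction. Bernier and Faou [10] proved long-time stability of approximate travelling waves of the discrete nonlinear Schrödinger equation. Frank and Gang [11] proved an adiabatic theorem for the continuum polaron. These works rest on energy estimates and on dispersive decay, respectively. Neither tool is sufficient here: the radiated charge is returned by Bloch oscillations, and its energy relative to the moving polaron keeps growing.

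In this paper the dependence on the initial state observed in [6] is proved for the full discrete equations, for polarons of large radius in weak fields. We also obtain a lower bound for the duration of uniform motion in terms of the initial state, which reaches exponentially long times. The main step is an inequality showing that, up to nonlinear corrections, friction makes the polaron absorb radiated charge rather than emit more.

We use three established techniques: modulation theory [12], optimal truncation of asymptotic expansions [13, 14], and frequency multipliers in the spirit of the theory of passive systems [15].

## 2. Mathematical model

We consider the equations of [6] on an infinite chain:

$$
i\frac{db_n}{d\tilde t}=-\eta(b_{n+1}+b_{n-1})+\kappa\omega^2u_nb_n+Enb_n,\qquad
\frac{d^2u_n}{d\tilde t^2}=-\omega'\frac{du_n}{d\tilde t}-\omega^2u_n-|b_n|^2. \tag{1}
$$

Here $b_n$ are the charge amplitudes, with $\sum|b_n|^2=1$, and $u_n$ are the site displacements. The hopping $\eta$, coupling $\kappa$, frequency $\omega$, friction $\omega'$ and field $E$ are positive. The centre of mass is $\bar n=\sum n|b_n|^2$. The Bloch period and amplitude are $T_{BL}=2\pi/E$ and $A_{BL}=4\eta/E$.

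Introduce

$$
a=\frac{\kappa}{4\eta},\qquad \varepsilon=\frac{E}{\eta a^3},\qquad m=\frac{\eta^2a^4}{\omega^2},\qquad \tau=\frac{\omega'\eta a^2}{\omega^2},\qquad h=a+\varepsilon .
$$

The polaron radius is $1/a$ sites. The substitution $x=an$, $t=\eta a^2\tilde t$, $b_n=\sqrt a\,e^{2i\eta\tilde t}\psi$, $\omega^2u_n=-aw$ turns (1) exactly into

$$
i\dot\psi=(-\Delta+\varepsilon x-4w)\psi,\qquad m\ddot w+\tau\dot w+w=|\psi|^2, \tag{2}
$$

where $\Delta f=[f(x+a)-2f(x)+f(x-a)]/a^2$. The Bloch period becomes $2\pi/(\varepsilon a)$.

We write $\nabla f=[f(x+a)-f(x)]/a$ and $\langle f,g\rangle=a\sum_{x\in a\mathbb Z}\bar fg$, with norm $\|\cdot\|$. For a function on the real line, $f_X$ is the restriction of $f(x-X)$ to the lattice. Initial data satisfy $\|\psi\|=1$ and $x\psi,w,\dot w\in\ell^2$. Solutions are global, because the nonlinearity is locally Lipschitz and $\|\psi\|$ is conserved.

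The stretched initial states of [6] are

$$
\psi(0)=N_\xi\operatorname{sech}(x/\xi),\qquad w(0)=|\psi(0)|^2,\qquad \dot w(0)=0. \tag{3}
$$

Here $N_\xi$ normalizes $\psi$, and the sign of the displacements is that of equilibrium in (1).

The continuum polaron at rest is $\Phi=2^{-1/2}\operatorname{sech}x$, with density $V=\Phi^2$. We use the following standard facts on the real line (see [12]).

- The operator $L_-=-\partial_x^2+1-4V$ has kernel spanned by $\Phi$, and $L_-\ge1$ on $\Phi^\perp$.
- The operator $L_+=-\partial_x^2+1-12V$ has kernel spanned by $\Phi'$, and $L_+(\Phi+x\Phi')=-2\Phi$. Its quadratic form is nonnegative on $\Phi^\perp$ and vanishes there only on multiples of $\Phi'$.

Positive constants $c,C$ depend only on $m$ and $\tau$. "Exponentially small" means $O(e^{-c/h})$.

## 3. Dependence of the mode and the duration of the motion on the initial state

### 3.1. Uniform and oscillatory modes

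**Theorem 1.** *For any $m,\tau>0$ there are $c_*,C>0$ with the following property. If $h\le c_*$, there exist profiles $\varphi,W$ and a velocity $v$ satisfying*

$$
|\varphi-\Phi|+|W-V|\le C(\varepsilon+a^2)e^{-|x|/4},\qquad
v=-\frac{15\varepsilon}{16\tau}\bigl(1+O(\varepsilon+a^2)\bigr)+O(e^{-c/h}). \tag{4}
$$

*Suppose that $e^{-c_*/h}\le\delta\le c_*a^{1/6}$ and*

$$
\|\psi(0)-\varphi\|+\|w(0)-W\|+\|\dot w(0)+vW'\|\le\delta .
$$

*Then there are real functions $X(t),\theta(t)$ such that, for $0\le t\le c_*a^{1/3}\delta^{-2}$,*

$$
\|\psi-e^{i\theta}\varphi_X\|+\|w-W_X\|+\|\dot w+vW'_X\|\le C\delta,\qquad |X(t)-vt|\le C\delta\sqrt t . \tag{5}
$$

Thus the polaron stays within $Ca^{1/6}$ radii of an exactly uniform trajectory. If $\varepsilon$ is any fixed positive power of $a$ and $a$ is small, one may take $\delta=e^{-c_*/h}$. The duration is then $c_*a^{1/3}e^{2c_*/h}$, and the distance travelled is also exponentially large.

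For the states (3), with the field switched on instantly, one may take $\delta=C(\varepsilon+a^2+|\xi-1|)$, provided this is at most $c_*a^{1/6}$. The duration is then at least

$$
\frac{c\,a^{1/3}}{(\varepsilon+a^2+|\xi-1|)^2}.
$$

Let $U(t)=e^{-it(-\Delta+\varepsilon x)}$ be the evolution in a rigid chain. Let $\mathcal G$ be the retarded Green function of $m\partial_t^2+\tau\partial_t+1$, and put $G=\int_0^\infty|\mathcal G|\,dt$.

**Theorem 2.** *For arbitrary parameters, the solution with initial state (3) satisfies, for $0\le t\le\xi/(8G)$,*

$$
\|\psi(t)-U(t)\psi(0)\|\le\frac{4Gt}{\xi},\qquad
\Bigl|\frac{\bar n}{A_{BL}}+\sin^2\frac{E\tilde t}{2}\Bigr|\le\frac{a+8Gt}{\xi}.
$$

**Corollary.** *Fix $m,\tau$ and $N\ge1$, and let $\varepsilon=a^\lambda$ with $4/3<\lambda<8/3$. For all small $a$, the states (3) give both modes in the same chain and field.*

*(i) If $|\xi-1|\le a^2$, then for $T_{BL}\le\tilde t\le NT_{BL}$*

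$$
\bar n=-\frac{240\,\eta^3\omega^2E}{\kappa^4\omega'}\,\tilde t\,\bigl(1+O(a^{1/3})\bigr). \tag{6}
$$

*(ii) If $\xi\ge N/(\varepsilon a^2)$, then $\bar n=-A_{BL}\bigl[\sin^2(E\tilde t/2)+O(a)\bigr]$ for $0\le\tilde t\le NT_{BL}$.*

The leading coefficient in (6) expresses the usual balance between the work of the field and the losses, as in [3, 5]. The new assertion is that solutions of (1) follow this law, with controlled error and duration.

Sections 3.2–3.5 prove Theorem 1. Section 3.6 proves the other two statements.

### 3.2. Shape and velocity of the moving polaron

For $1/4\le\beta\le1/2$, let $\mathcal B_\beta$ be the space of functions holomorphic in $|\operatorname{Im}x|<\beta$, with norm $\sup e^{\beta|\operatorname{Re}x|}|f|$.

**Lemma 1.** *For small $h$ there are $\varphi$, a real profile $W$, and real numbers $v$ and $\mu=-1+O(h)$ that solve*

$$
(-\Delta+\varepsilon x-4W-\mu)\varphi=-iv\varphi',\qquad W-\tau vW'+mv^2W''=|\varphi|^2,\qquad \int|\varphi|^2=1 \tag{7}
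$$

*up to exponentially small errors in $\mathcal B_{1/4}$. The differences $\varphi-\Phi$ and $W-V$ are $O(\varepsilon+a^2)$ in $\mathcal B_{1/4}$, and (4) holds.*

*Proof.* Put $\varphi=\Phi+f_1+if_2$ and $W=V+Z$, with $f_1,f_2,Z$ real on the real axis. Interpret $|\varphi|^2$ as $(\Phi+f_1)^2+f_2^2$. Temporarily allow $\mu=-1+\mu_1+i\mu_2$.

Let $Y=(f_1,f_2,Z,\mu_1,\mu_2,v)$, where the norm of $f_j$ includes its first two derivatives. Then (7) reads $\mathcal LY=\mathcal N(Y)$, with

$$
\mathcal LY=\Bigl(L_-f_1-4\Phi Z-\mu_1\Phi,\ \ L_-f_2+v\Phi'-\mu_2\Phi,\ \ Z-2\Phi f_1-\tau vV',\ \ 2\!\int\!\Phi f_1\Bigr).
$$

The operator $\mathcal L$ has a right inverse. Elimination of $Z$ turns the first component into $L_+f_1-4\tau v\Phi V'-\mu_1\Phi$. Its solvability condition determines $v$, since $\int\Phi\Phi'V'>0$. The last equation determines $\mu_1$, since $\int\Phi(\Phi+x\Phi')=1/2$. Solvability of the second equation determines $\mu_2$. We choose $f_1\perp\Phi'$ and $f_2\perp\Phi$.

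This inverse is bounded uniformly in $\beta$. Indeed, each $f_j$ is bounded in $H^2(\mathbb R)$ and solves an equation $(1-\partial_x^2)f_j=\mathrm{const}\cdot Vf_j+g$ with $g\in\mathcal B_\beta$. Convolution with $e^{-|x|}/2$ gives the weighted bounds on the real axis. Integrating the differential equation along vertical segments extends them to the strip.

The map $\mathcal N$ consists of $(\Delta-\partial_x^2)\varphi$, $\varepsilon x\varphi$, $vZ'$, $v^2W''$, and bounded quadratic terms. Hence $\|\mathcal N(0)\|_{1/2}\le C(\varepsilon+a^2)$. On a ball of radius $O(h)$, Taylor's formula and Cauchy's estimates give

$$
\|\mathcal N(Y)-\mathcal N(\hat Y)\|_{\beta-d}\le C\Bigl(h+\frac hd+\frac{h^2}{d^2}\Bigr)\|Y-\hat Y\|_\beta .
$$

Take $d=C_1h$ with $C_1$ large, and iterate $Y_{l+1}=\mathcal L^{-1}\mathcal N(Y_l)$ from $Y_0=0$. Each step lowers $\beta$ by $d$ and at least halves the difference of successive iterates. After $\lfloor1/(4d)\rfloor$ steps the residual is exponentially small, and $Y=O(\varepsilon+a^2)$.

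Multiply the first equation of (7) by $\bar\varphi$, integrate, and take the imaginary part. This shows that $\mu_2$ is exponentially small, so it may be dropped. Multiplying instead by $\bar\varphi'$ and taking the real part gives, up to exponentially small terms,

$$
\varepsilon=4\int W'|\varphi|^2=-4\tau v\int W'^2. \tag{8}
$$

Since $\int V'^2=4/15$, formula (4) follows. ∎

By Poisson summation, lattice sums of products of these profiles differ from the corresponding integrals by exponentially small amounts. In particular, $\|\varphi_X\|^2=1+O(e^{-c/h})$ uniformly in $X$.

Put $L_X=-\Delta+1-4V_X$.

**Lemma 2.** *For small $a$ and all $X$, we have $L_X+\Phi_X\langle\Phi_X,\cdot\rangle\ge7/8$. Moreover, for each $k>0$ there is $c_k>0$ such that, for small $a$, real $z$ and $\rho\perp\Phi_X$,*

$$
\langle\rho,L_X\rho\rangle-8\langle\Phi_Xz,\operatorname{Re}\rho\rangle+2\|z\|^2+k\langle V'_X,z\rangle^2\ \ge\ c_k\bigl(\|\rho\|^2+\|\nabla\rho\|^2+\|z\|^2\bigr). \tag{9}
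$$

*Proof.* We may assume $0\le X<a$. Consider a sequence with $a\to0$ and $\|\rho\|+\|\nabla\rho\|$ bounded. Its piecewise linear interpolants have a subsequence converging weakly in $H^1$ and locally uniformly. All terms containing a decaying weight then converge.

Normalized counterexamples to the first claim would therefore give a limit with
$$\int(|\rho'|^2-4V|\rho|^2)+\Bigl|\int\Phi\rho\Bigr|^2\le-\frac18 .$$
This contradicts the properties of $L_-$.

The first claim controls $\operatorname{Im}\rho$ in (9), so let $\rho$ be real. With $y=z-2\Phi_X\rho$, the left side equals

$$
\langle\rho,(-\Delta+1-12V_X)\rho\rangle+2\|y\|^2+k\langle V'_X,2\Phi_X\rho+y\rangle^2 .
$$

It suffices to show that $\langle\rho,(-\Delta+1-12V_X)\rho\rangle+k'\langle\Phi_XV'_X,\rho\rangle^2$ is coercive for each $k'>0$. If it were not, a sequence with $\|\rho\|^2+\|\nabla\rho\|^2=1$ would have a limit $\rho\perp\Phi$ with $\|\rho\|_{H^1}\le1$ and

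$$
1-12\int V\rho^2+k'\Bigl(\int\Phi V'\rho\Bigr)^2\le0 .
$$

This limit is nonzero. By the properties of $L_+$, it is a multiple of $\Phi'$ and is orthogonal to $\Phi V'$, which is impossible. ∎

### 3.3. Deviation from the moving polaron

Let $k>0$ be a small constant, to be fixed in Lemma 4. Define $X$ by the differential equation

$$
\dot X=v+s,\qquad s=-k\langle W'_X,z\rangle,\qquad z=w-W_X,\qquad X(0)=0 .
$$

Write

$$
\psi=e^{i\theta}(\alpha\varphi_X+r),\quad \alpha>0,\quad r\perp\varphi_X,\qquad p=\dot w+vW'_X,\qquad \Psi=(r,z,p).
$$

Thus $\|r\|^2$ is the charge outside the polaron. Until the end of Section 3.5 we assume

$$
\|\Psi(t)\|\le\delta_1:=M\delta\quad\text{on }[0,T],\qquad T\le c_*a^{1/3}\delta^{-2}. \tag{10}
$$

We shall improve this bound for a suitable large $M$.

The constant $c_*$ is chosen last. Hence $\gamma:=h+a^{-1/6}\delta_1\le(1+M)c_*$ is as small as needed, and all exponentially small terms are $O(\delta^4)$. We write $o(1)$ for quantities that tend to zero with $\gamma$ at fixed $k$, uniformly in $T$.

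Let $H_X=-\Delta+\varepsilon(x-X)-4W_X-\mu$. Equation (7) and its derivative give

$$
H_X\varphi_X=-iv\varphi'_X+O(\delta^4),\qquad H_X\varphi'_X=-iv\varphi''_X+(4W'_X-\varepsilon)\varphi_X+O(\delta^4). \tag{11}
$$

With $\vartheta=\dot\theta+\mu+\varepsilon X$, substitution into (2) yields

$$
i\dot r=(H_X+\vartheta-4z)r+(\alpha\vartheta-i\dot\alpha)\varphi_X-\alpha(4z\varphi_X-is\varphi'_X)+O(\delta^4).
$$

Differentiating $\langle\varphi_X,r\rangle=0$ and using (11), we find

$$
\alpha\vartheta-i\dot\alpha=\alpha\langle\varphi_X,4z\varphi_X-is\varphi'_X\rangle+O(\delta_1^2).
$$

Also $\alpha=1+O(\delta_1^2)$, so $\vartheta=O(\delta_1)$.

Let $S$ be the component of $4z\varphi_X-is\varphi'_X$ orthogonal to $\varphi_X$. It is linear in $z$. Put

$$
\zeta=\bar\varphi_Xr,\qquad j=\langle\varphi'_X,r\rangle,\qquad q=\delta_1(\delta_1+\|r\|_\infty).
$$

The preceding equations and the second equation of (2) give

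$$
i\dot r=H_Xr-S+O(q), \tag{12}
$$

$$
\frac{d}{dt}\|r\|^2=8\langle z,\operatorname{Im}\zeta\rangle+2s\operatorname{Re}j+O(\delta_1^4), \tag{13}
$$

$$
\dot z=p+sW'_X,\qquad m\dot p+\tau p+z+mvsW''_X=2\operatorname{Re}\zeta+O(q), \tag{14}
$$

$$
\frac{dj}{dt}=-4i\langle W'_X,\zeta\rangle+i\langle\varphi'_X,S\rangle+O(q). \tag{15}
$$

There is no cubic error in (13), because $\vartheta-4z$ is real and $r\perp\varphi_X$. Equation (15) uses the second identity in (11).

We next bound $q$. The matrix elements of $U(t)$ have moduli $|J_{n-n'}(4\varepsilon^{-1}a^{-3}\sin(\varepsilon at/2))|$ [16], and $|J_n(y)|\le|y|^{-1/3}$ for all $n$ [17]. Hence

$$
\|U(t)f\|_\infty\le C(a|t|)^{-1/3}\,a\sum|f|\qquad(|t|\le1).
$$

The $TT^*$ argument and Young's inequality give $\int_0^1\|U(t)f\|_\infty^2dt\le Ca^{-1/3}\|f\|^2$.

Let $y$ be the $L^2_t\ell^\infty_x$ norm of $r$ on an interval of length at most one. Duhamel's formula for (12) gives $y\le Ca^{-1/6}\delta_1(1+y)$, and so $y\le Ca^{-1/6}\delta_1$. Thus, on any interval $I\subset[0,T]$,

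$$
\int_Iq^2\,dt\le C(1+|I|)\,a^{-1/3}\delta_1^4 . \tag{16}
$$

Finally, (14) is an $O(k)$ perturbation of a forced damped oscillator. For small $k$ and $t\ge t_1$,

$$
\|(z,p)(t)\|\le C\delta_1e^{-c(t-t_1)}+C\int_{t_1}^te^{-c(t-t')}(\|r\|+q)\,dt'. \tag{17}
$$

### 3.4. Absorption of the radiated charge

Let $\chi\in C^2(\mathbb R)$ be supported in $[0,T]$, with $0\le\chi\le1$. In this subsection a tilde denotes multiplication by $\chi$. We write $|\cdot|_l$ for the Sobolev norm of order $l$ in time, and $(\cdot,\cdot)$ for the scalar product in $L^2(\mathbb R;\ell^2)$. Extend $X$ linearly outside $[0,T]$. Then $\dot X=O(\gamma)$ and $\ddot X=O(\delta_1)$.

The truncated quantities satisfy (12), (14) and (15) with errors of $L^2$ norm $O(\mathcal E)$, where

$$
\mathcal E^2=\int_0^T\bigl[q^2+(\dot\chi^2+\ddot\chi^2)\|\Psi\|^2\bigr]dt .
$$

Let $D=i\partial_t$, so that $e^{-i\nu t}$ has frequency $\nu$. Eliminating $p$ from (14) and then truncating gives

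$$
(1-i\tau D-mD^2)\tilde z-(\tau-imD)(\tilde sW'_X)+mv\tilde sW''_X=2\operatorname{Re}\tilde\zeta+O(\mathcal E). \tag{18}
$$

A *symbol* is an operator function $b(X,\nu)$ satisfying $\|\partial_X^i\partial_\nu^lb\|\le C_l(1+|\nu|)^{-1-l}$ for $i=0,1$ and all $l$. Define

$$
\operatorname{Op}(b)f(t)=\int\check b(X(t'),t-t')f(t')\,dt',\qquad \check b(X,t)=\frac1{2\pi}\int e^{-i\nu t}b(X,\nu)\,d\nu .
$$

Integration by parts, after splitting at $|\nu|=1/|t|$ when $|t|<1$, gives $\|\partial_X^i\check b\|\le C|t|^{-1/2}(1+|t|)^{-3}$. Therefore $\operatorname{Op}(b)$ is bounded on $L^2$. Since $|X(t)-X(t')|\le C\gamma|t-t'|$, the same bound gives

$$
\operatorname{Op}(b)^*=\operatorname{Op}(b^*)+o(1),\qquad \operatorname{Op}(b_1)\operatorname{Op}(b_2)=\operatorname{Op}(b_1b_2)+o(1). \tag{19}
$$

Put $R_\nu=(L_X+\Phi_X\langle\Phi_X,\cdot\rangle-\nu)^{-1}$. The next lemma says that, near the polaron and below its ionization frequency, $r$ is determined by $z$. Returning radiation makes no appreciable contribution at these frequencies.

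**Lemma 3.** *Let $g$ be smooth, supported in $\nu\le1/2$, and constant near $-\infty$. Let $B$ be either multiplication by $\varphi_X$, or the map $y\mapsto y\varphi'_X$ from $\mathbb C$ to $\ell^2$. Thus $B^*r$ is $\zeta$ or $j$. Then*

$$
\bigl|g(D)B^*\tilde r-\operatorname{Op}(gB^*R_\nu)\tilde S\bigr|_0\le C(h|\tilde z|_0+\mathcal E).
$$

*Proof.* Fix a small $\beta_0>0$. For $\beta_0\le\beta\le2\beta_0$, consider operator functions $A(X)$ holomorphic in $|\operatorname{Im}X|<\beta$, with norm $\sup_X\|e^{\beta|x-\operatorname{Re}X|}A(X)\|$. Both choices of $B$ belong to these spaces. The pairing with $\Phi_X$ is continued holomorphically in $X$.

Conjugation by the weight lowers the real part of $-\Delta$ by at most $2(\cosh a\beta-1)/a^2\le C\beta^2$. The weight and the complex shift change the other terms of $L_X+\Phi_X\langle\Phi_X,\cdot\rangle$ by $O(\beta)$. By Lemma 2, its real part stays above $3/4$. Hence, for $\operatorname{Re}\nu\le5/8$, the resolvent $R_\nu$ acts on these spaces with norm at most $C/(1+|\operatorname{Re}\nu|)$.

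The operator

$$
\mathcal U=H_X-L_X+(\varphi_X-\Phi_X)\langle\Phi_X,\cdot\rangle-iv\partial_X=\varepsilon(x-X)-iv\partial_X+O(h)
$$

maps the space with index $\beta$ to that with index $\beta-d$, with norm at most $Ch/d$. Set $A_\nu=\sum_{l=0}^{J-1}R_\nu(-\mathcal UR_\nu)^lB$. Then

$$
\bigl(H_X+\varphi_X\langle\Phi_X,\cdot\rangle-\nu-iv\partial_X\bigr)A_\nu=B-(-\mathcal UR_\nu)^JB. \tag{20}
$$

Use $d=\beta_0/2$ for the first factor $\mathcal UR_\nu$. For each later factor use $d=C_1h$, with $C_1$ so large that its norm is at most $1/2$. We may then take $J$ of order $1/h$. Consequently $A_\nu=R_\nu B+O(h)$, and the last term of (20) is exponentially small. By Cauchy's estimates in $\nu$ and $X$, both statements hold in the symbol norms after multiplication by $g$.

Apply $e^{i\nu t}A_\nu(X(t))^*$ to $(H_X-D)\tilde r=\tilde S+O(\mathcal E)$ and integrate in $t$. After integration by parts, the left side becomes

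$$
\int e^{i\nu t}\bigl[(H_X-\nu-i(v+s)\partial_X)A_\nu\bigr]^*\tilde r\,dt .
$$

Insert (20). The rank-one term drops out because $r\perp\varphi_X$. Multiply by $g(\nu)$ and invert the Fourier transform. The term containing $s\tilde r$ and the exponentially small remainder have norms at most $C\delta_1^2\sqrt T\le C\mathcal E$. The remaining terms give the claim. ∎

**Lemma 4.** *For a sufficiently small fixed $k$ and small $\gamma$,*

$$
\int\chi^2\frac{d}{dt}\|r\|^2\,dt+c\,|\tilde z|_{1/2}^2\le C\mathcal E^2. \tag{21}
$$

*Proof.* In this proof only the constants with subscript $k$ depend on $k$. We omit the subscript $X$ on $\Phi$ and $V$.

Let $Q$ be the orthogonal projection onto $\Phi^\perp$, and put $K(\nu)=4\Phi QR_\nu Q\Phi$. This operator is real and symmetric. Since $L_X\Phi=O(a^2)$, we have $[Q,R_\nu]=O(a^2)$. Lemma 3 therefore gives

$$
g(D)\tilde\zeta=\operatorname{Op}\Bigl(g\bigl[K(\nu)+ik\,\Phi R_\nu\Phi'\langle V',\cdot\rangle\bigr]\Bigr)\tilde z+O(h|\tilde z|_0+\mathcal E). \tag{22}
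$$

*Step 1: low frequencies.* Choose real even cutoffs $g_0,g_1$ supported in $[-1/2,1/2]$, with $g_0=1$ on $[-1/4,1/4]$ and $g_1=1$ on the support of $g_0$. Insert (22) and its complex conjugate into (18). This gives $|\operatorname{Op}(g_1\mathcal M)\tilde z|_0\le C(h|\tilde z|_0+\mathcal E)$, where

$$
\mathcal M(\nu)=1-m\nu^2-i\tau\nu-K(\nu)-K(-\nu)+k\bigl[(\tau-im\nu)V'-i\Phi(R_\nu-R_{-\nu})\Phi'\bigr]\langle V',\cdot\rangle .
$$

Apply (9) with $2\tau k$ in place of $k$ and $\rho=4QR_0Q\Phi z$. Its left side equals $2\langle z,\mathcal M(0)z\rangle+O(a^2)\|z\|^2$. So the real symmetric operator $\mathcal M(0)$ is bounded below by some $c_k>0$.

For $|\nu|\le1/2$ and complex $y$ of norm one, it follows that

$$
\operatorname{Re}\langle y,\mathcal My\rangle\ge c_k-C|\nu|,\qquad |\operatorname{Im}\langle y,\mathcal My\rangle|\ge(\tau-Ck)|\nu| .
$$

For small $k$ these inequalities imply $\|\mathcal M(\nu)^{-1}\|\le C_k$. Applying $\operatorname{Op}(g_0\mathcal M^{-1})$ and using (19), we obtain

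$$
|g_0(D)\tilde z|_0\le o(1)|\tilde z|_0+C_k\mathcal E .
$$

Let $0\le g_+\le1$ be smooth, equal to $0$ for $\nu\le1/8$ and to $1$ for $\nu\ge1/4$. Since $\tilde z$ is real, its positive and negative frequencies have equal weight. Hence

$$
|\tilde z|_{1/2}^2\le C\,(\tilde z,Dg_+(D)\tilde z)+C_k\mathcal E^2. \tag{23}
$$

*Step 2: the sign of the charge exchange.* We use the identity

$$
\tilde\zeta=(1-g_+(D))\tilde\zeta-\overline{g_+(-D)\tilde\zeta}+g_+(D)\,2\operatorname{Re}\tilde\zeta . \tag{24}
$$

With $g(\nu)=1-g_+(\nu)+g_+(-\nu)$, it implies

$$
\operatorname{Im}(\tilde z,\tilde\zeta)=\operatorname{Im}(\tilde z,g(D)\tilde\zeta)+\operatorname{Im}(\tilde z,g_+(D)\,2\operatorname{Re}\tilde\zeta).
$$

The first term on the right is given by (22). Since $K$ is symmetric, (19) bounds it by $(Ck+o(1))|\tilde z|_0^2+C\mathcal E|\tilde z|_0$.

The second term is given by (18). The bounds on $\dot X$ and $\ddot X$ show that multiplication by $W'_X$, and pairing with it, are bounded in $|\cdot|_l$ for $|l|\le2$. In particular, $|\tilde s|_{1/2}\le Ck|\tilde z|_{1/2}$. The operator $g_+(D)(1-mD^2)$ is symmetric and contributes nothing. Therefore

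$$
\operatorname{Im}(\tilde z,\tilde\zeta)\le-\tau(\tilde z,Dg_+(D)\tilde z)+(Ck+o(1))|\tilde z|_{1/2}^2+C\mathcal E|\tilde z|_{1/2}. \tag{25}
$$

*Step 3: the term containing $j$.* Equations (24), (22) and (18) give $|\tilde\zeta|_{-3/2}\le C(|\tilde z|_{1/2}+\mathcal E)$. By (15), the same bound holds for $|D\tilde j|_{-3/2}$, and hence for $|g_+(D)\tilde j|_{-1/2}$. Lemma 3 gives this bound for $|(1-g_+(D))\tilde j|_0$ as well. Thus

$$
|(\tilde s,\tilde j)|\le Ck|\tilde z|_{1/2}\bigl(|\tilde z|_{1/2}+\mathcal E\bigr). \tag{26}
$$

Multiply (13) by $\chi^2$, integrate, and use (23), (25) and (26). We get

$$
\int\chi^2\frac{d}{dt}\|r\|^2dt\le-(c-Ck-o(1))|\tilde z|_{1/2}^2+C_k\mathcal E^2,
$$

with $c,C$ independent of $k$. Fixing $k$ small proves (21). ∎

### 3.5. Duration of the uniform motion

Lemma 4 controls time averages. To pass to a bound at each instant, we need to exclude rapid growth on bounded intervals.

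**Lemma 5.** *Let $\Lambda\ge1$, and let $\gamma$ be small depending on $\Lambda$. If $0\le t_0\le t\le\min(T,t_0+\Lambda)$, then*

$$
\|\Psi(t)\|^2\le C\Lambda\|\Psi(t_0)\|^2+C_\Lambda\gamma\delta_1^2,
$$

*where $C$ does not depend on $\Lambda$.*

*Proof.* Freeze $\Phi,V,Q$ and $L=L_X$ at $X(t_0)$, and measure $x$ from this point. Redefine $s=-k\langle V',z\rangle$ and $S=Q(4\Phi z-is\Phi')$. By (12), (14) and (16),

$$
i\dot r=(L+\varepsilon x)r-S+e_1,\qquad \dot z=p+sV'+e_2,\qquad m\dot p+\tau p+z=2\Phi\operatorname{Re}r+e_3 .
$$

Each $e_i$ has $L^2$ norm at most $C_\Lambda\gamma\delta_1$ on the interval.

Let $\rho\perp\Phi$ solve $i\dot\rho=Q(L+\varepsilon x)Q\rho-S$ with $\rho(t_0)=0$. Unitarity gives $\|\rho\|\le C\Lambda\delta_1$. Since $\|(L+\varepsilon x)\Phi\|\le Ch$, it also gives

$$
\|r-\rho\|\le\|r(t_0)\|+C_\Lambda\gamma\delta_1. \tag{27}
$$

Consider the functional

$$
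\mathcal H=\langle\rho,L\rho\rangle-8\langle\Phi z,\operatorname{Re}\rho\rangle+2\|z\|^2+2m\|p\|^2+\tau k\langle V',z\rangle^2,
$$

which is coercive by Lemma 2. To differentiate it, write $\dot\rho=-iQ(L\rho-4\Phi z)-i\varepsilon Qx\rho+sQ\Phi'$. Leaving aside the errors $e_i$, the contributions are as follows.

- The first term of $\dot\rho$ contributes zero.
- The second contributes $O(h)\mathcal H$, because $|\operatorname{Im}\langle\Delta\rho,x\rho\rangle|\le\|\rho\|\|\nabla\rho\|$ and $\Phi$ decays exponentially.
- In the first four terms of $\mathcal H$, the contributions of $s$ cancel up to $O(h)\mathcal H$, because $L\Phi'=4V'\Phi+O(a^2)$ and $V'=2\Phi\Phi'$.
- The remaining contributions of those four terms sum to $-4\tau\|p\|^2+8\langle p,\Phi\operatorname{Re}(r-\rho)\rangle$.
- With $y=\langle V',z\rangle$, the last term contributes $2\tau ky\bigl(\langle V',p\rangle-k\|V'\|^2y\bigr)\le\tau\|p\|^2/2$.

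Consequently,

$$
\dot{\mathcal H}\le Ch\mathcal H+C\|r-\rho\|^2+C_\Lambda\delta_1(\|e_2\|+\|e_3\|),\qquad \mathcal H(t_0)\le C\|\Psi(t_0)\|^2 .
$$

For $h\Lambda\le1$, Gronwall's inequality and (27) prove the claim. ∎

*Proof of Theorem 1.* Let $\sigma>0$ be small, and put

$$
\Lambda=\sigma^{-1}\ln(1/\sigma),\qquad \Theta=M^{-2}+\sigma^2+c_*M^2+\gamma .
$$

We show that (10) implies

$$
\|\Psi(T)\|^2\le(C\Lambda\Theta+C_\Lambda\gamma)\delta_1^2, \tag{28}
$$

with $C$ independent of $\sigma$ and $M$. For $T\le\Lambda+2$ this follows from Lemma 5, since $\|\Psi(0)\|\le\delta$.

Otherwise put $T'=T-\Lambda-1$. Choose $\chi$ increasing on $[0,1]$, equal to $1$ on $[1,T']$, and nonincreasing afterwards, with

$$
\chi=e^{-\sigma(t-T')}\quad\text{on }I=[T'+1,\,T-1].
$$

Since $e^{-\sigma\Lambda}=\sigma$, we can arrange $|\dot\chi|+|\ddot\chi|\le C\sigma$ on $[T',T'+1]$ and on $[T-1,T]$.

Integrate by parts in (21). Lemma 5 bounds the contribution of $[0,1]$, and (16) gives $\int_0^Tq^2\le Cc_*M^2\delta_1^2$. Hence

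$$
2\sigma\int_I\chi^2\|r\|^2+c|\chi z|_{1/2}^2\le C\Theta\delta_1^2+C\sigma^2\int_I\chi^2\|\Psi\|^2 .
$$

Since $\chi$ decreases on $I$, inequality (17) gives

$$
\int_I\chi^2\|\Psi\|^2\le C\int_I\chi^2\|r\|^2+C\delta_1^2+C\int_0^Tq^2 .
$$

For small $\sigma$ the term containing $r$ is absorbed into the left side, and we obtain

$$
\sigma\int_I\chi^2\|r\|^2+|\chi z|_{1/2}^2\le C\Theta\delta_1^2. \tag{29}
$$

On $[T'+1,T'+2/\sigma]\subset I$ we have $\chi\ge e^{-2}$. Apply (17) with $t_1=T'+1$, and note that $e^{-c/\sigma}\le C\sigma^2$. By (29), the mean of $\|\Psi\|^2$ over $[T'+1/\sigma,T'+2/\sigma]$ is at most $C\Theta\delta_1^2$. Start Lemma 5 at a point of this interval where $\|\Psi\|^2$ does not exceed its mean. This proves (28).

Now choose $\sigma$ so that $\Lambda\sigma^2=\sigma\ln(1/\sigma)$ is small, then $M$ large, and then $c_*$ small. The right side of (28) becomes at most $\delta_1^2/4$. By continuity, (10) holds up to $T=c_*a^{1/3}\delta^{-2}$. This proves the first inequality in (5).

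Since $\chi=1$ outside a subset of $[0,T]$ of bounded length, (29) also gives $\int_0^T\|z\|^2\le C\delta^2$. Therefore $|X(t)-vt|\le\int_0^t|s|\le C\delta\sqrt t$. ∎

### 3.6. Oscillations of a stretched state and coexistence of the two modes

*Proof of Theorem 2.* Let $\|f\|_A$ be the $L^1$ norm of the Fourier series of $f$, with respect to normalized measure on the circle. This norm is submultiplicative and dominates $\|f\|_\infty$. It is preserved by $U(t)$, which acts on the Fourier series by a translation and a phase factor.

The Fourier transforms of $\operatorname{sech}$ and $\operatorname{sech}^2$ are positive. Poisson summation therefore gives $\|\psi(0)\|_A=N_\xi$ and $N_\xi^{-2}\ge2\xi$.

Put $y(t)=\sup_{0\le t'\le t}\|\psi(t')\|_A$. We have

$$
w(t)=\int_0^\infty\mathcal G(t')\,|\psi(\max(t-t',0))|^2dt',
$$

so $\|w\|_A\le Gy^2$. Duhamel's formula gives $y(t)\le N_\xi+4G\int_0^ty^3$, and hence $y^{-2}\ge2\xi-8Gt\ge\xi$. Thus $\|w\|_\infty\le G/\xi$. Duhamel's formula in $\ell^2$ now gives the first claim.

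Let $\Gamma=\langle\psi,\psi(\cdot+a)\rangle$. Equation (2) gives

$$
\frac{d\bar n}{dt}=\frac{2}{a^2}\operatorname{Im}\Gamma,\qquad \Bigl|\frac{d}{dt}\bigl(e^{i\varepsilon at}\Gamma\bigr)\Bigr|\le8\|w\|_\infty\le\frac{8G}{\xi}.
$$

The integral of $e^{-i\varepsilon at}$ over any interval has modulus at most $2/(\varepsilon a)$. Since $\bar n(0)=0$ and $A_{BL}=4/(\varepsilon a^3)$, integration yields

$$
\bigl|\bar n/A_{BL}+\Gamma(0)\sin^2(\varepsilon at/2)\bigr|\le 8Gt/\xi .
$$

Finally, $\psi(x+a,0)\ge e^{-a/\xi}\psi(x,0)$, so $1-a/\xi\le\Gamma(0)\le1$. ∎

*Proof of the Corollary.* Part (ii) is Theorem 2 with $t\le2\pi N/(\varepsilon a)$.

For part (i), take $\delta=C(\varepsilon+a^2)$. The number of Bloch periods covered by Theorem 1 is at least $ca^{4/3}\varepsilon/(\varepsilon+a^2)^2$. This tends to infinity for $4/3<\lambda<8/3$.

To locate the centre of mass of the whole charge, we use the energy balance of (2):

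$$
\frac{d}{dt}\Bigl[\|\nabla\psi\|^2-4\langle w,|\psi|^2\rangle+2\|w\|^2+2m\|\dot w\|^2+\varepsilon a\bar n\Bigr]=-4\tau\|\dot w\|^2 .
$$

By (5) and $\|\nabla r\|\le2\|r\|/a$, the first four terms vary by $O(\delta+\delta^2/a^2)$.

Take $T=t$ in (29), which gives $|\chi z|_{1/2}\le C\delta$. Equations (14) and (16) give $|\chi z|_2\le C\delta\sqrt t$. By interpolation, $|\chi z|_1\le C\delta t^{1/6}$, and hence $\|p\|_{L^2(0,t)}\le C\delta t^{1/6}$.

Insert $\dot w=-vW'_X+p$ into the energy balance and use (8). For $t\ge2\pi/(\varepsilon a)$ we obtain

$$
\Bigl|\frac{a\bar n}{vt}-1\Bigr|\le C\Bigl(\frac{\delta}{\varepsilon t^{1/3}}+\frac{\delta+\delta^2/a^2}{\varepsilon^2t}\Bigr)\le C\Bigl(\frac{\delta a^{1/3}}{\varepsilon^{2/3}}+\frac{\delta a}{\varepsilon}+\frac{\delta^2}{\varepsilon a}\Bigr)\le Ca^{1/3}.
$$

Formula (4), written in the original variables, now gives (6). ∎

## 4. Conclusions

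Earlier simulations indicated that the initial charge distribution determines both the mode of motion [6] and the duration of uniform motion [9]. For polarons of large radius in weak fields, the first observation is now a theorem. In one and the same chain and field, the centre of mass moves linearly for an unstretched initial state and oscillates with the full Bloch amplitude for a sufficiently stretched one.

The duration of uniform motion is at least $c_*a^{1/3}\delta^{-2}$, where $\delta$ is the initial distance from the moving profile. For well-prepared states it is exponentially long, although the radiated charge can return to the polaron many times. This stability comes from the friction of the sites, through inequality (21).

Three limitations remain. The duration is bounded only from below. The intermediate range of $\xi$, where one mode gives way to the other, is not covered. The constant $c_*$ has not been evaluated, so we do not claim that the values used in [6] ($a\approx0.42$, $\varepsilon\approx0.09$) lie within the range of Theorem 1. For those values, the leading term of (6) gives about $0.21$ sites per unit time at $\omega=\omega'=1$, and a speed 60 times smaller at $\omega=0.01$, $\omega'=0.006$. This ratio is consistent with the slowdown reported there.
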